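\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{microtype,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\gamma_{f}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of Almost Optimal Constant-Round\\
Domination in Graph Classes with Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amiri and Siebertz proved that, on a proper minor-closed class of edge density~$a$, constantly many LOCAL rounds suffice for a randomized $(1+\eps)$-approximation of dominating set, a deterministic $(1+\eps)$-approximation of fractional dominating set, and a deterministic $(2a+1+\eps)$-approximation of dominating set against the fractional optimum.
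We give a short, self-contained proof of all three statements.

The hardest ingredient of the original proof is a constant-factor approximation based on pseudo-covers, which is used there as a black box.
We replace it by a single four-round election.
Each vertex takes a minimal subset of its closed neighborhood whose common neighborhood is hard to dominate from outside, and elects the first vertex of that subset.
The analysis consists of two short lemmas.
The other steps follow the original plan, with direct edge counts in place of fractional orientations.
The only fact about minor-closed classes that we use is that their edge density is finite.
\end{abstract}

\paragraph{Disclosure of AI use.}
This paper was written by an AI system. Its proofs have not been machine-checked.

\section{Introduction}\label{sec:intro}

A set of vertices \emph{dominates} a graph $G$ if it meets every closed neighborhood.
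We write $\gamma(G)$ for the least size of such a set and $\gf(G)$ for the optimum of the linear relaxation.
In the LOCAL model, the vertices of $G$ have to find a small dominating set by exchanging messages along the edges, in as few rounds as possible.

No constant ratio is achievable in constantly many rounds on all graphs~\cite{KMW16}.
On planar graphs, the deterministic ratio went from $130$~\cite{LPW13} through $52$~\cite{Waw14} and $11+\eps$~\cite{HKOSV25} to $8+\eps$~\cite{Waw26}, while ratios below $7$ are impossible~\cite{HLS14}.
Amiri and Siebertz~\cite{AS26} reached $7+\eps$ through a theorem on all proper minor-closed classes.
The purpose of this paper is to simplify the proof of that theorem.

\subsection{Our results}

Let $a(\Cc)$ denote the least $a\ge0$ such that $|E(G)|\le a|V(G)|$ for all $G\in\Cc$.
By a theorem of Mader~\cite{Mad67}, this number is finite whenever $\Cc$ is a proper minor-closed class.
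For planar graphs it equals~$3$.

\begin{theorem}[{\cite[Theorem~1.1]{AS26}}]\label{thm:main}
Fix a proper minor-closed class $\Cc$ and $\eps>0$.
There are three LOCAL algorithms that run in $O_{\Cc,\eps}(1)$ rounds, are told neither the order nor the maximum degree of the input, and behave as follows on every $G\in\Cc$.
\begin{enumerate}[label=(\alph*)]
\item The first is randomized. Its output $D$ dominates $G$ for every outcome of the coins, and $\E|D|\le(1+\eps)\gamma(G)$.
\item The second is deterministic and finds a fractional dominating set whose weight is at most $(1+\eps)\gf(G)$.
\item The third is deterministic and finds a dominating set with at most $(2a(\Cc)+1+\eps)\gf(G)$ vertices.
\end{enumerate}
\end{theorem}

Every proof of this theorem must in particular achieve some constant ratio despite unbounded degrees.
In~\cite{AS26} this difficulty is delegated to the algorithm of Czygrinow, Ha{\'n}{\'c}kowiak, Wawrzyniak and Witkowski~\cite{CHWW18}.
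Our main simplification is that one choice per vertex resolves it.

\begin{theorem}\label{thm:elect}
Let $\Cc$ be a proper minor-closed class with $a(\Cc)>0$, and let $k=\lceil6a(\Cc)\rceil$.
A deterministic four-round LOCAL algorithm finds a dominating set with at most $2k^k\gamma(G)$ vertices in every $G\in\Cc$.
\end{theorem}

Table~\ref{tab:compare} compares the two proofs of Theorem~\ref{thm:main}.
Apart from the finiteness of $a(\Cc)$, everything that we use is proved below, and citations serve only to give credit.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
step & in~\cite{AS26} & here\\
\midrule
initial dominating set & iterated pseudo-covers, cited from~\cite{CHWW18} & one election, proved in full\\
rounding & fractional orientation, from LP duality & an edge count\\
progress of the clustering & pseudo-forest and fractional orientation & an edge count\\
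locality of the clustering & views in a quotient, lifted to $G$ & flooding in $G$\\
boundary repair, averaging & as in~\cite{CHW08} and~\cite{Kuh05} & unchanged\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\subsection{Proof overview}

Call a vertex set \emph{forced} if its common closed neighborhood cannot be dominated by at most $k$ vertices from outside the set.
Every closed neighborhood is forced.
Each vertex can therefore choose a minimal forced subset of its closed neighborhood and elect the first vertex in it.
A set of at most $2\gamma(G)$ vertices meets all forced sets, and minimality implies that no vertex lies in more than $k^k$ of the chosen sets.
This gives Theorem~\ref{thm:elect}.

From there we follow the plan of~\cite{AS26}.
The elected vertices are the centers of $O(\gamma(G))$ stars that partition the graph.
Random merging turns these stars into clusters of bounded diameter, with few stars on cluster boundaries.
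Solving each cluster optimally costs at most one extra vertex per boundary star, which gives~(a).
Solving the clusters fractionally and averaging over the coins gives~(b), and rounding the average gives~(c).

\subsection{Related work}\label{sec:related}

\paragraph{Constant-factor approximation.}
Lenzen, Pignolet and Wattenhofer~\cite{LPW13} select the vertices whose neighborhoods cannot be dominated by a few other vertices.
These are essentially our forced singletons.
Their bound on the number of such vertices was extended beyond planar graphs in~\cite{ASS19}.
The vertices left undominated are handled by pseudo-covers in~\cite{CHWW18}.
The streamlined version of that algorithm~\cite{KSV21,HKOSV25} has three phases: the selection above, a selection along domination sequences, and a final phase for bounded residual degree.

The work closest to our election is that of Picavet~\cite{Pic26}.
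He already considers sets whose common neighborhood is hard to dominate from outside, and shows that a slightly enlarged optimum meets all of them.
Our forced sets and Lemma~\ref{lem:hit} are variants of this.
His sets have bounded size and are defined by open neighborhoods.
He sparsifies them with the sunflower lemma, treats a residual vertex set separately, and runs a bounded-degree LP solver.
The resulting algorithm applies to all classes of bounded expansion, but its guarantee is against $\gamma(G)$ and does not give Theorem~\ref{thm:main}.

We add two observations.
With closed neighborhoods and no size bound, there are no residual vertices.
With minimal sets, there is nothing to sparsify.
The branching argument behind the second observation is of a kind familiar from kernels for biclique-free graphs~\cite{PRS12} and from domination sequences~\cite{HKOSV25}.

\paragraph{Other proofs of the theorem.}
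Amiri, Siebertz and Wawrzyniak~\cite{ASW26} prove stronger results, with short messages and with ratio exactly $2a+1$ for rational $a\ge1$.
Their proof is correspondingly more involved.
It combines a pruning algorithm, a bounded-degree auxiliary graph with small separators, and a search for short descriptions of local solutions.
Senge~\cite{Sen26} improves the round bound of~\cite{AS26} by changing the merging rule, and keeps the rest of that proof, including the black box.

\paragraph{Clustering, rounding and derandomization.}
Clustering the stars of a dominating set and repairing the boundaries goes back to~\cite{CH06,CHW08}.
We use the merging rule described by Levi and Ron~\cite{LR15}, who build on~\cite{CHW08,HKNO09}.
We analyze it by summing over weight thresholds, as Senge~\cite{Sen26} does for his rule.
Threshold rounding comes from~\cite{BU17,Dvo19,HKOSV25}, and derandomization by averaging from Kuhn~\cite{Kuh05}.
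The combination of these tools is due to~\cite{AS26}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:rounding} treats rounding.
Section~\ref{sec:elect} proves Theorem~\ref{thm:elect}.
Sections~\ref{sec:cluster}--\ref{sec:derand} deduce Theorem~\ref{thm:main}, and Section~\ref{sec:open} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and contractions discard loops and parallel edges.
Throughout, $\Cc$ is a proper minor-closed class, $a=a(\Cc)$, and $G=(V,E)\in\Cc$.
Thus
\begin{equation}\label{eq:density}
|E(H)|\le a|V(H)|\qquad\text{for every minor $H$ of $G$.}
\end{equation}
If $a=0$, then $G$ has no edges, and selecting all vertices is optimal for both problems.
Otherwise $K_2\in\Cc$, so we assume from now on that $a\ge1/2$.

We write $N[v]$ for the closed neighborhood of $v$, and $N[A]=\bigcup_{v\in A}N[v]$.
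A set $A$ \emph{dominates} a set $X$ if $X\subseteq N[A]$.
For a vector $x$ indexed by $V$, let $x(S)=\sum_{v\in S}x_v$, and call $|x|=x(V)$ its \emph{weight}.
A nonnegative vector with $x(N[u])\ge1$ for all $u$ is a \emph{fractional dominating set}.
The least weight of such a vector is $\gf(G)$, and $\gf(G)\le\gamma(G)$.

A \emph{star} with \emph{center} $v$ is a set $W$ with $v\in W\subseteq N[v]$.
Given a dominating set $D$, assigning each vertex outside $D$ to a neighbor in $D$ partitions $V$ into $|D|$ stars whose centers are the vertices of~$D$.

In the LOCAL model, vertices have distinct integer identifiers and work in synchronous rounds.
In one round, a vertex sends arbitrary messages to its neighbors, receives theirs, and performs any finite computation.
Randomized algorithms also use independent fair coins.
Constants that depend only on $\Cc$ and $\eps$ are built into the algorithms.

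The following count will be used twice.

\begin{lemma}\label{lem:count}
For all $A,B\subseteq V$ we have $\sum_{u\in A}|N[u]\cap B|\le(a+1)|A|+a|B|$.
\end{lemma}

\begin{proof}
The sum counts the pairs $(u,v)\in A\times B$ with $u=v$ or $uv\in E$.
At most $|A|$ pairs have $u=v$.
An edge is counted only if both its ends lie in $A\cup B$, and it is counted twice only if both lie in $A\cap B$.
By~\eqref{eq:density}, the edges contribute at most $a|A\cup B|+a|A\cap B|=a|A|+a|B|$.
\end{proof}

\section{The rounding lemma}\label{sec:rounding}

The known bound for threshold rounding follows directly from Lemma~\ref{lem:count}.

\begin{lemma}[\cite{BU17,Dvo19,HKOSV25}]\label{lem:rounding}
Let $x$ be a fractional dominating set of $G$, let $\rho\ge2a+1$, and put
\[
D_1=\{v\in V:x_v\ge1/\rho\},\qquad D_2=V\setminus N[D_1].
\]
Then the dominating set $D_1\cup D_2$ has at most $\rho|x|$ vertices.
In particular, $\gamma(G)\le(2a+1)\gf(G)$.
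\end{lemma}

\begin{proof}
Clearly $|D_1|\le\rho\,x(D_1)$.
Form a random set $B\subseteq V\setminus D_1$ by including each $v\notin D_1$ with probability $\rho x_v<1$.
If $u\in D_2$, then $N[u]$ avoids $D_1$, so $\E|N[u]\cap B|=\rho\,x(N[u])\ge2a+1$.
Taking expectations in Lemma~\ref{lem:count} with $A=D_2$ gives
\[
(2a+1)|D_2|\le(a+1)|D_2|+a\,\E|B|.
\]
Hence $|D_2|\le\E|B|=\rho\,x(V\setminus D_1)$, and the two bounds add up to $\rho|x|$.
\end{proof}

\section{The election}\label{sec:elect}

Let $k=\lceil6a\rceil$. Since $a\ge1/2$, we have $k>2a+1$.
For a nonempty set $S\subseteq V$, define
\[
\Gamma(S)=\bigcap_{v\in S}N[v]=\{u\in V:S\subseteq N[u]\}.
\]
We call a nonempty set $S$ \emph{forced} if every set of at most $k$ vertices that dominates $\Gamma(S)$ meets~$S$.
Each closed neighborhood $N[u]$ is forced, because $u\in\Gamma(N[u])$ and a set that dominates $u$ meets~$N[u]$.
The following rule is therefore well defined.

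\begin{quote}
\textbf{Election.}
Every vertex $u$ chooses an inclusion-minimal forced set $K_u\subseteq N[u]$, breaking ties by identifiers, and elects the vertex of $K_u$ with the smallest identifier.
\end{quote}

Let $D_0$ be the set of elected vertices, and let $\Kk=\{K_u:u\in V\}$, without repetitions.
Then $D_0$ dominates $G$.
Vertices that choose the same set elect the same vertex, so $|D_0|\le|\Kk|$.
We bound $|\Kk|$ in two steps.
The first is a version of the estimate of~\cite{LPW13,ASS19}; see also~\cite{Pic26,ASW26}.

\begin{lemma}\label{lem:hit}
Some set of at most $2\gamma(G)$ vertices meets every forced set.
\end{lemma}

\begin{proof}
Let $D$ be a minimum dominating set.
Let $Y$ consist of the vertices $v$ such that $N[v]$ cannot be dominated by at most $k$ vertices of~$D$, and note that $Y\cap D=\emptyset$.
If a forced set $S$ contains a vertex $v\notin Y$, then at most $k$ vertices of $D$ dominate $N[v]\supseteq\Gamma(S)$, so one of them lies in~$S$.
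Thus $D\cup Y$ meets every forced set, and it suffices to prove $|Y|\le|D|$.

Partition $V$ into stars centered at the vertices of~$D$.
For $v\in Y$, the set $N[v]$ meets more than $k$ stars, so we can fix $k$ neighbors of $v$ that lie in distinct stars.
Let $Z$ be a uniformly random subset of~$Y$.
For each star $W$, the set $W\setminus Z$ contains the center of $W$ and hence is connected.
Contracting these sets yields a minor with $|D|+|Z|$ vertices.
Consider $v\in Y$ and one of its fixed neighbors~$u$.
With probability at least $1/4$ we have $v\in Z$ and $u\notin Z$, and then the minor has an edge from $v$ to the contracted star of~$u$.
Different pairs $(v,u)$ give different edges.
Taking expectations in~\eqref{eq:density}, we obtain
\[
k|Y|/4\le a\bigl(|D|+|Y|/2\bigr).
\]
As $k\ge6a$, this gives $|Y|\le|D|$.
\end{proof}

The second step is where minimality is used.

\begin{lemma}\label{lem:degree}
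Every vertex belongs to at most $k^k$ members of $\Kk$.
\end{lemma}

\begin{proof}
Let $m(S)$ be the number of members of $\Kk$ that contain~$S$.
We prove $m(S)\le k^{k+1-|S|}$ for $1\le|S|\le k$ by downward induction on~$|S|$.
The lemma is the case $|S|=1$.

Let $|S|=k$.
If $S\subseteq K_u$, then $u\in\Gamma(S)$, so $m(S)\le|\Gamma(S)|$.
Moreover, $|\Gamma(S)|<k$.
Otherwise Lemma~\ref{lem:count}, applied to $k$ vertices of $\Gamma(S)$ and to $S$, would give $k^2\le(2a+1)k$.

Now let $|S|<k$. We may assume that $m(S)\ge2$.
Then $S$ is a proper subset of some $K_u$, so it is not forced.
Hence $\Gamma(S)$ is dominated by a set $A$ with $|A|\le k$ and $A\cap S=\emptyset$.
Every $K\in\Kk$ containing $S$ is forced and satisfies $\Gamma(K)\subseteq\Gamma(S)$, so it meets~$A$.
Therefore
\[
m(S)\le\sum_{v\in A}m(S\cup\{v\})\le k\cdot k^{k-|S|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elect}]
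The two lemmas give $|D_0|\le|\Kk|\le2k^k\gamma(G)$.
In three rounds, $u$ learns $N[w]$ for every $w$ at distance at most two.
For each nonempty $S\subseteq N[u]$, it then knows $\Gamma(S)$ and the closed neighborhoods of all vertices of $\Gamma(S)$, so it can decide whether $S$ is forced.
In the fourth round, $u$ notifies the vertex it has elected.
\end{proof}

\section{Randomized clustering}\label{sec:cluster}

Assign each vertex outside $D_0$ to the vertex it elected.
This gives a partition $\Pp_0$ of $V$ into $|D_0|$ stars.
A \emph{link} is an unordered pair of these stars that are joined by an edge.
Contracting the stars and applying~\eqref{eq:density} shows that there are at most $a|D_0|$ links.

We build successively coarser partitions $\Pp_1,\dots,\Pp_L$ of $V$, whose parts we call \emph{clusters}.
Each cluster has a \emph{leader}, which for a star of $\Pp_0$ is its center.
For distinct clusters $P,Q$ of a partition, let $w(P,Q)$ count the links with one star in $P$ and the other in~$Q$.
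Let $\cut(\Pp_t)$ count the links whose stars lie in different clusters of~$\Pp_t$.
We obtain $\Pp_t$ from $\Pp_{t-1}$ by the rule of~\cite{LR15}.

\begin{quote}
\textbf{Merging.}
Every cluster tosses a fair coin.
Every cluster $P$ that has an adjacent cluster chooses one, $h(P)$, that maximizes $w(P,h(P))$, breaking ties by the identifiers of the leaders.
If $P$ shows tails and $h(P)$ shows heads, then $P$ joins $h(P)$ and adopts its leader.
\end{quote}

\begin{lemma}\label{lem:local}
Every cluster of $\Pp_t$ induces a connected subgraph of diameter at most $3^{t+1}-1$.
In $O(3^L)$ rounds, and with at most $L$ coins per vertex, every vertex can learn the subgraph induced by its cluster of~$\Pp_L$.
\end{lemma}

\begin{proof}
Stars have diameter at most~$2$.
A cluster showing heads joins no other cluster, so a new cluster consists of an old one and some old clusters adjacent to it.
A diameter bound $d$ thus becomes $3d+2$, which proves the first claim.

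Every vertex stores the center of its star and the leader of its cluster.
In step $t$, neighbors exchange these labels, the leaders toss the coins, and every vertex floods what it knows through its cluster.
All vertices of $P$ now know $h(P)$ and the coin of~$P$.
A second exchange and flood deliver the coin of $h(P)$, after which they update their leader.
The step takes at most $2\cdot3^t$ rounds.
After step $L$, one more exchange and flood reveal the induced subgraphs.
\end{proof}

\begin{lemma}\label{lem:cut}
With $q=1-1/(4a)$, we have $\E[\cut(\Pp_L)]\le q^La|D_0|$.
\end{lemma}

\begin{proof}
Fix the coins of the first $t-1$ steps.
For $P\in\Pp_{t-1}$, put $\mu(P)=w(P,h(P))$, or $\mu(P)=0$ if $P$ has no adjacent cluster.
For an integer $j\ge1$, take the clusters with $\mu(P)\ge j$ as vertices and all pairs $\{P,Q\}$ with $w(P,Q)\ge j$ as edges.
Both ends of each such pair are vertices, by the choice of~$h$.
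Since clusters are connected, this graph is a minor of~$G$.
Summing~\eqref{eq:density} over all $j\ge1$ gives
\[
\cut(\Pp_{t-1})\le a\sum_{P}\mu(P).
\]
A cluster $P$ with $\mu(P)>0$ joins $h(P)$ with probability $1/4$, which removes $\mu(P)$ links from the cut.
Two clusters never join each other, so no link is counted twice.
The expected decrease in step $t$ is therefore at least $\frac14\sum_P\mu(P)\ge\cut(\Pp_{t-1})/(4a)$.
The lemma follows by induction from $\cut(\Pp_0)\le a|D_0|$.
\end{proof}

\section{The randomized algorithm}\label{sec:rand}

The algorithm runs the election and $L$ merging steps, and then solves $G[U]$ optimally for each cluster $U\in\Pp_L$.
In the \emph{integral variant}, it takes the indicator vector of a minimum dominating set of~$G[U]$.
In the \emph{fractional variant}, it takes a rational fractional dominating set of $G[U]$ of minimum weight.
All vertices of $U$ apply the same deterministic procedure to the same labeled graph, so they agree on the solution.
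Together, the cluster solutions form the output vector~$y$.
Write $\OPT=\gamma(G)$ in the integral variant and $\OPT=\gf(G)$ in the fractional variant.

The analysis is the boundary repair of~\cite{CHW08}, in the form used in~\cite{AS26}.

\begin{theorem}\label{thm:rand}
For every $\eps>0$ there is an $L$, depending only on $a$ and $\eps$, such that in both variants $y$ is always feasible for $G$ and $\E|y|\le(1+\eps)\OPT$.
\end{theorem}

\begin{proof}
Every vertex is dominated within its own cluster, so $y$ is feasible.

Let $B$ consist of the centers of those stars of $\Pp_0$ that have a neighbor in another cluster of~$\Pp_L$.
Then $|B|\le2\,\cut(\Pp_L)$.
Take an optimal solution for $G$ of the relevant kind, and let $z$ be its coordinatewise maximum with the indicator vector of~$B$.
We claim that the restriction of $z$ to a cluster $U$ is feasible for~$G[U]$.
Let $u\in U$.
If $N[u]\subseteq U$, then the constraint at $u$ is the same as in~$G$.
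Otherwise the center of the star of $u$ lies in $B\cap N[u]\cap U$ and satisfies the constraint on its own.
This proves the claim.
As $y$ is optimal on each cluster, $|y|\le|z|\le\OPT+|B|$.

Lemma~\ref{lem:cut}, Theorem~\ref{thm:elect} and Lemma~\ref{lem:rounding} give, in this order,
\[
\E|B|\le2aq^L|D_0|\le4ak^kq^L\gamma(G)\le4a(2a+1)k^kq^L\,\OPT.
\]
Since $0<q<1$, we can choose $L$ with $4a(2a+1)k^kq^L\le\eps$.
\end{proof}

\section{Derandomization}\label{sec:derand}

It remains to average over the coins, following Kuhn~\cite{Kuh05}, and to round.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $L$ as in Theorem~\ref{thm:rand}.
By Lemma~\ref{lem:local}, both variants run in $R=O(3^L)$ rounds.
The integral variant proves~(a).

For~(b), let $y$ be the output of the fractional variant and put $x=\E[y]$.
By linearity of expectation, $x$ is a fractional dominating set and $|x|=\E|y|\le(1+\eps)\gf(G)$.
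The value $y_v$ is determined by the identifiers, neighborhoods and coins of the vertices within distance $R$ of~$v$, and each of these vertices has at most $L$ coins.
In $R+1$ rounds, $v$ collects the identifiers and neighborhoods.
It then simulates the algorithm for each of the finitely many outcomes of these coins and averages the results.
This computes the rational number $x_v$ exactly and deterministically.

For~(c), fix a rational $\rho$ with $2a+1\le\rho<2a+1+\eps$, and $\eta>0$ with $\rho(1+\eta)\le2a+1+\eps$.
Compute $x$ by~(b) with accuracy~$\eta$.
Each vertex can now decide whether it lies in the set $D_1$ of Lemma~\ref{lem:rounding}, and after one more round whether it lies in~$D_2$.
The dominating set $D_1\cup D_2$ has size at most $\rho|x|\le(2a+1+\eps)\gf(G)$.

The algorithms use only the constants $k$, $L$ and $\rho$, which depend on $\Cc$ and $\eps$ alone.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

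The whole proof rests on inequality~\eqref{eq:density}.
It needs no pseudo-covers, sunflower lemma, orientation theorem, separator theorem or distributed LP solver.
The price is the large constant $2k^k$, which enters only the choice of~$L$.
For a fixed class, the number of rounds is still polynomial in $1/\eps$.

Sections~\ref{sec:rounding} and~\ref{sec:elect} apply~\eqref{eq:density} only to subgraphs and to contractions of disjoint stars, that is, to minors of depth one.
Theorem~\ref{thm:elect} therefore holds for all graphs whose depth-one minors have edge density at most a given $a\ge1/2$, which is the setting of~\cite{HKOSV25,Pic26}.
This suggests two questions.

\begin{enumerate}[label=\arabic*.]
\item \emph{Few rounds.} In that setting, can four rounds achieve a ratio polynomial in~$a$?
\item \emph{Beyond excluded minors.} Do parts (b) and~(c) of Theorem~\ref{thm:main} extend to that setting? Picavet~\cite{Pic26} proves the analogue of~(c) with $\gamma(G)$ in place of~$\gf(G)$.
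\end{enumerate}

\end{document}
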